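\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\spin}{\operatorname{spin}}

\begin{document}
\title{Higher level $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-Schur functions are indexed by core partitions, that is, by the Keys of a level one crystal of affine type $A$. Jacon and Lecouvey introduced cores of higher level and asked for a corresponding analogue of the $k$-Schur functions. We construct one in every level, including the grading parameter $t$. We prove that these functions are symmetric, that their Pieri rule at $t=1$ describes the generalized Young lattice, and that they branch positively from $k$ to $k+1$ and are Schur positive, with explicit combinatorial rules. The proofs rest on a Pieri formula for affine divided differences in variables satisfying $x_{i+n}=tx_i$.
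\end{abstract}
\maketitle

\section{Introduction}

The Demazure crystals of a given highest weight are indexed by the orbit of the highest weight vertex under the Weyl group, which is also the set of all Keys. For a fundamental weight of type $A_{n-1}^{(1)}$, this orbit is the set of $n$-cores, and each core indexes a $k$-Schur function, where $k=n-1$. These symmetric functions depend on a parameter $t$. They were introduced by Lapointe, Lascoux and Morse \cite{LLM} in connection with Macdonald positivity. At $t=1$ they represent the Schubert classes in the homology of the affine Grassmannian \cite{Lam}, and their Pieri rule describes the weak order on cores. For general $t$, Lam, Lapointe, Morse and Shimozono \cite{LLMS} proposed to define them as generating series of strong tableaux counted by a spin statistic. Blasiak, Morse, Pun and Summers \cite{BMPS} proved, by means of Catalan functions, that these series are symmetric, Schur positive, and positive in the $(k+1)$-Schur functions. Kato \cite{Ka} later realized them as characters of modules.

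Jacon and Lecouvey \cite{JL} described the orbit of the highest weight vertex for an arbitrary dominant weight of level $l$. It consists of certain $l$-tuples of cores, and its weak order is a generalization of the Young lattice. They asked whether this graph is governed by a distinguished basis in a polynomial algebra, as it is by the $k$-Schur functions in level one. Some pieces of the level one theory were known to extend to all affine permutations at $t=1$. Strong tableaux and affine insertion are defined in this generality in \cite{LLMS}, Lee \cite{Lee1} proved a Pieri rule for the affine flag variety, and representatives of its Schubert classes are given in \cite{Lee2,LLS}. To our knowledge, the parameter $t$ had not been defined beyond level one, and no positive branching rule was available there, even at $t=1$.

\bigskip

Our purpose is to answer the question of \cite{JL} and to extend the positivity theorems of \cite{BMPS} to all levels, that is, from the affine Grassmannian to all partial affine flag varieties of type $A$. To each core of level $l$ we attach a generating series $\fs_w(X_1,\dots,X_l;t)$ of tableaux in $l$ alphabets, and we prove the following.
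\begin{enumerate}
\item The series $\fs_w$ are symmetric in each alphabet and linearly independent (Theorems \ref{Th_sym} and \ref{Th_indep}). In level one they are the graded $k$-Schur functions.
\item Each $\fs_w$ is a combination with coefficients in $\mathbb{N}[t]$ of the functions of rank $n+1$, and also of products of Schur functions. Both expansions are given by explicit rules (Theorems \ref{Th_branch} and \ref{Th_Schur}).
\item At $t=1$, multiplication by the sum of all the variables follows the arrows of the generalized Young lattice (Theorem \ref{Th_weak}).
\item The dual family is a basis of a ring of partially symmetric polynomials in $n$ variables, taken modulo $x_1\cdots x_n$, and this basis has positive Pieri rules (Theorem \ref{Th_dual}).
\end{enumerate}

The starting point is that the spin statistic appears by itself when affine divided differences act on variables satisfying $x_{i+n}=tx_i$. This action of the affine Weyl group is essentially the deformed realization used by Elias \cite{El} for the quantum Satake equivalence. At $t=1$ it gives the nil Hecke ring of Kostant and Kumar \cite{KK}. Our main tool is an equivariant Pieri formula for these operators (Theorem \ref{Th_Pieri}). It extends the formulas of Sottile \cite{So} and Robinson \cite{Ro} for finite permutations, that of Lee for $t=1$, and the dual Pieri rules of \cite{BMPS}. We deduce branching from it by inserting a strand in an affine permutation. This idea is due to Bergeron and Sottile \cite{BS} for finite permutations, and in level one it becomes the shift invariance of \cite{BMPS}. The proofs use neither Catalan functions nor geometry, so they also give a short new approach to the level one theorems.

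\bigskip

Section 2 recalls the combinatorics of affine permutations and cores and defines the functions $\fs_w$. The Pieri formula is established in Section 3. Section 4 contains the branching rule and the Schur expansion. In Section 5 we return to the generalized Young lattice and construct the dual basis.

\section{Background on cores and strong tableaux}

\subsection{Affine permutations}

Fix $n\geq1$ and write $\equiv$ for congruence modulo $n$. Let $W=W_n$ be the group of bijections $w$ of $\Z$ such that $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. We call $i$ a \emph{position} and $w(i)$ its \emph{value}. For $p\not\equiv q$, the reflection $\tau_{pq}$ exchanges $p+kn$ and $q+kn$ for every $k\in\Z$. The simple reflections are the $\sigma_p=\tau_{p,p+1}$. The group $W_1$ is trivial and only serves to start an induction; elsewhere $n\geq2$.

We use the following standard facts (see \cite[\S 8.3]{BB} and \cite{LLMS}). For every $a\in\Z$, there are as many positions $\leq a$ with value $>a$ as positions $>a$ with value $\leq a$. We call this the \emph{balance property}. We have $w\sigma_i>w$ if and only if $w(i)<w(i+1)$, and $\sigma_pw>w$ if and only if $w^{-1}(p)<w^{-1}(p+1)$. Writing $\lessdot$ for covers in the strong Bruhat order, we have for $i<j$
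\begin{equation}\label{cover}
v\lessdot v\tau_{ij}\ \Longrightarrow\ v(i)<v(j),\text{ and no }k\text{ satisfies }i<k<j,\ v(i)<v(k)<v(j).
\end{equation}

A \emph{word} is a sequence of integers, rather than of residues. Let $\bc=(c_1,\dots,c_d)$ be a reduced word for $w=\sigma_{c_1}\cdots\sigma_{c_d}$, and set
\[
i_k=\sigma_{c_d}\cdots\sigma_{c_{k+1}}(c_k),\qquad j_k=\sigma_{c_d}\cdots\sigma_{c_{k+1}}(c_k+1).
\]
The pairs $(i_k,j_k)$ represent, once each, the inversions of $w$ up to translation by $(n,n)$. The corresponding values
\[
w(j_k)=\sigma_{c_1}\cdots\sigma_{c_{k-1}}(c_k)\ <\ w(i_k)=\sigma_{c_1}\cdots\sigma_{c_{k-1}}(c_k+1)
\]
depend only on the first $k$ letters. In particular, two values inverted by a prefix of $\bc$ are inverted by $w$.

\subsection{Cores of higher level}

A \emph{multicharge} of level $l$ is a sequence $\ba=(a_1,\dots,a_l)$ with $0\leq a_1\leq\dots\leq a_l<n$. For $w\in W$, the set $w(\Z_{\leq a_b})$ has the form $\{\lambda^b_k-k+1+a_b\mid k\geq1\}$ for a unique $n$-core $\lambda^b$. Let $W^{\ba}$ be the set of elements of $W$ all of whose right descents are congruent to some $a_b$. The map $w\mapsto(\lambda^1,\dots,\lambda^l)$ is a bijection from $W^{\ba}$ to the set of $(n,\ba)$-cores of \cite[\S5]{JL}, where $n$ and $\ba$ are denoted by $e$ and $\mathbf{s}$. The \emph{generalized Young lattice} has an arrow $w\to\sigma_iw$ whenever $\sigma_iw>w$ and both elements lie in $W^{\ba}$. On cores, this arrow adds all the addable nodes of residue $i$.

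\subsection{Strong tableaux and their spin}

For $j\in\Z$, put $\pi(j)=\lfloor (j-1)/n\rfloor$.

\begin{definition}
A \emph{marked cover} from $w$ to $v$ is a pair of integers $i<j$ such that $v=w\tau_{ij}\lessdot w$. Its \emph{label} is $w(i)$, and its \emph{spin} is
\[
\pi(j)+\bigl(\pi(j)-\pi(i)\bigr)h,\qquad\text{where } h=\#\{k<i\mid v(i)<v(k)<v(j)\}.
\]
It is \emph{$a$-marked} if $i\leq a<j$. An \emph{increasing} (resp. \emph{decreasing}) \emph{$a$-strip} of size $m$ from $w$ to $v$ is a descending chain of $m$ such $a$-marked covers whose labels, read from $w$, strictly increase (resp. decrease). The spin of a chain is the sum of the spins of its covers.
\end{definition}

Translates of a pair $(i,j)$ count as different marked covers. The spin of an $a$-marked cover is nonnegative when $a\geq0$. Now let $X_1,\dots,X_l$ be infinite alphabets, and fix a total order on their union.

\begin{definition}\label{Def_s}
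A \emph{strong tableau} $T$ of shape $w$ is a chain from $w$ to $1$, cut into nonempty decreasing strips. These strips are attached to distinct variables, taken in increasing order, and a strip attached to a variable of $X_b$ must be an $a_b$-strip. Let $X^T$ be the product of these variables, each raised to the size of its strip. The \emph{higher level $k$-Schur function} of $w$ is
\[
\fs_w=\fs^{n,\ba}_w(X_1,\dots,X_l;t)=\sum_Tt^{\spin(T)}X^T.
\]
\end{definition}

\begin{remark}
Suppose $l=1$ and $a_1=0$. A $0$-marked cover between two cores is the choice of one of the ribbons forming their difference. There are $\pi(j)-\pi(i)$ ribbons, each has $h+1$ rows, and $\pi(j)$ of them have smaller contents than the chosen one. Thus Definition \ref{Def_s} reduces to the definition of the graded $k$-Schur functions by strong tableaux \cite{LLMS,BMPS}.
\end{remark}

\begin{example}\label{Ex1}
Take $n=2$, $\ba=(0,1)$ and $w=\sigma_1\sigma_0$. There are two $0$-marked covers from $w$ to $\sigma_0$. The pair $(-2,1)$ has label $0$ and spin $0$, and the pair $(0,3)$ has label $2$ and spin $1$. Only the second is also $1$-marked. The cover $(0,1)$ from $\sigma_0$ to $1$ has label $1$ and spin $0$. In terms of Schur functions,
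\[
\fs_w=s_{11}(X_1)+t\,s_2(X_1)+t\,s_1(X_1)s_1(X_2).
\]
\end{example}

\section{Divided differences with a parameter and the Pieri formula}

\subsection{The operators $\partial_w$}

We write $\ps_k,e_k,h_k,s_\mu$ for the power sum, elementary, complete and Schur symmetric functions. Let $P_0$ be a formal alphabet, and let $R$ be the graded polynomial ring over $\Q[t,t^{-1}]$ in $x_1,\dots,x_n$ and the $\ps_k[P_0]$, $k\geq1$. Define $x_p$ and $P_a$ for all $p,a\in\Z$ by
\[
x_{p+n}=t\,x_p,\qquad P_a=P_{a-1}+x_a .
\]
The second relation means that $\ps_k[P_a]=\ps_k[P_{a-1}]+x_a^k$. If $A\subset\Z$ is bounded above and contains $\Z_{\leq q}$, put $P_A=P_q+\sum_{p\in A,\,p>q}x_p$. The group $W$ acts faithfully on $R$ by $w(x_p)=x_{w(p)}$ and $w(P_A)=P_{w(A)}$. In particular, $\sigma_p$ fixes $P_a$ when $a\not\equiv p$. The operators
\[
\partial_p=(x_p-x_{p+1})^{-1}(1-\sigma_p)\qquad(p\in\Z)
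\]
preserve $R$ and lower the degree by one. They satisfy $\partial_{p+n}=t^{-1}\partial_p$ and $\partial_p^2=0$. They commute when the corresponding reflections do, and $\partial_p\partial_{p+1}\partial_p=\partial_{p+1}\partial_p\partial_{p+1}$ if $n\geq3$. Hence $\partial_{\bc}=\partial_{c_1}\cdots\partial_{c_d}$ vanishes unless $\bc$ is reduced. If $\bc$ is a reduced word for $w$, we set
\[
\nu(\bc)=\sum_{k=1}^d\pi(j_k),\qquad \partial_w=t^{\nu(\bc)}\partial_{\bc}.
\]
This does not depend on $\bc$. Indeed, adding $n$ to a letter increases $\nu$ by one and divides $\partial_{\bc}$ by $t$, whereas the commutation and braid moves above only permute the pairs $(i_k,j_k)$.

The operator $\partial_w$ is a nonzero rational multiple of $w$ plus a combination of shorter elements. The $\partial_w$ are therefore a basis of the left $R$-module $\mathbb{A}$ that they span. Let $\varepsilon:R\to\Q[t,t^{-1}]$ be the constant term, and write
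\[
\langle f\rangle_w=\varepsilon(\partial_wf).
\]

\subsection{Deleting a letter}

For $p<q$ with $p\not\equiv q$, define an $R$-linear endomorphism $T_{pq}$ of $\mathbb{A}$ as follows. If $v=\tau_{pq}w\lessdot w$, then $T_{pq}\partial_w=t^{\spin}\partial_v$, where the spin is that of the marked cover $(w^{-1}(q),w^{-1}(p))$. Otherwise $T_{pq}\partial_w=0$. The next lemma explains the definition of the spin.

\begin{lemma}\label{Lem_delete}
Let $\bc$ be a reduced word for $w$, and let $\hat{\bc}$ be obtained by deleting its $k$-th letter. Put $p=w(j_k)$ and $q=w(i_k)$. Then $T_{pq}\partial_{\bc}=\partial_{\hat{\bc}}$.
\end{lemma}

\begin{proof}
Both sides vanish if $\hat\bc$ is not reduced. Otherwise it is a reduced word for $v=\tau_{pq}w$. Write $(i,j)=(i_k,j_k)$ and $\delta=\pi(j)-\pi(i)$. We must show that $\nu(\bc)-\nu(\hat\bc)=\pi(j)+\delta h$.

The deletion removes $j_k$, leaves $j_r$ unchanged for $r>k$, and replaces $j_r$ by $\tau_{ij}(j_r)$ for $r<k$. In the last case $\pi(j_r)$ decreases by $\delta$ if $w(j_r)\equiv p$, increases by $\delta$ if $w(j_r)\equiv q$, and is otherwise unchanged. Put $z=\sigma_{c_1}\cdots\sigma_{c_{k-1}}$. The number of $r<k$ with $w(j_r)\equiv p$ is the number of values greater than $p$ which precede $p$ in $z$, and likewise for $q$. Now $p$ immediately precedes $q$ in $z$. So the difference of these two numbers counts the values between $p$ and $q$ which precede $p$ in $z$.

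A value between $p$ and $q$ either precedes $p$ in $z$ or follows $q$ in $z$. As $z$ is a prefix of $\hat\bc$, it does the same in $v$. The difference is therefore $h$.
\end{proof}

Let $D$ be left multiplication by $\partial_q$, and let $Z=\partial_z$ with $\sigma_qz>z$. Placing the letter $q$ in front of a reduced word for $z$ gives
\begin{equation}\label{TD}
T_{q,q+1}DZ=Z,\qquad T_{p'q'}DZ=D\,T_{\sigma_q(p'),\sigma_q(q')}Z,
\end{equation}
where $(p',q')$ is not a translate of $(q,q+1)$.

\subsection{The Pieri formula}

Fix $a\in\Z$. For $q\in\Z$, define $R$-linear operators $U_q$ and $J_q$ on $\mathbb{A}$. Both send $\partial_w$ to $0$ if $w^{-1}(q)>a$. If $w^{-1}(q)\leq a$, put
\[
U_q\partial_w=\sum_{p<q,\ w^{-1}(p)>a}T_{pq}\partial_w,\qquad J_q\partial_w=x_q\partial_w+U_q\partial_w .
\]
Thus $U_q$ sums over the $a$-marked covers with label $q$. Set $E_a(u)=\sum_me_m[P_a]u^m$, and regard it also as a multiplication operator on $R[[u]]$.

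\begin{theorem}\label{Th_Pieri}
For every $w\in W$ and $q_0\ll0\ll q_1$, we have
\[
\partial_w\circ E_a(u)=E_{q_0}(u)\,(1+uJ_{q_1})(1+uJ_{q_1-1})\cdots(1+uJ_{q_0+1})\,\partial_w .
\]
\end{theorem}

The proof depends on a commutation property.

\begin{lemma}\label{Lem_comm}
Left multiplication $D$ by $\partial_q$ commutes with $J_{q'}$ for $q'\not\equiv q,q+1$, with $J_q+J_{q+1}$, and with $J_{q+1}J_q$.
\end{lemma}

\begin{proof}
We have $Df=\partial_q(f)+\sigma_q(f)D$ for $f\in R$, and $D^2=0$. Hence an $R$-linear operator $\Phi$ commutes with $D$ as soon as $\Phi DZ=D\Phi Z$ for every $Z=\partial_z$ with $z^{-1}(q)<z^{-1}(q+1)$. Fix such a $Z$. If $q'\not\equiv q,q+1$, then $\sigma_q$ fixes $q'$ and permutes the integers less than $q'$, so the first assertion follows from \eqref{TD}.

Let $\mu$ be $1$ if $z^{-1}(q)\leq a$ and $0$ otherwise, and define $\mu'$ in the same way for $q+1$. Then $\mu\geq\mu'$. Since $\sigma_q$ permutes the integers less than $q$, the relations \eqref{TD} give
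\begin{align}
J_qDZ&=\mu'x_qDZ+DU_{q+1}Z,\label{J1}\\
J_{q+1}DZ&=\mu x_{q+1}DZ+DU_qZ+(\mu-\mu')Z.\label{J2}
\end{align}
The second assertion follows, because $Dx_q=x_{q+1}D+1$ and $Dx_{q+1}=x_qD-1$.

For the third, we first note that $DJ_{q+1}\partial_y=0$ whenever $y^{-1}(q)>a$. This is clear if $y^{-1}(q+1)>a$. Otherwise $\partial_y$ is a scalar multiple of $DZ'$, where $Z'$ has $(\mu,\mu')=(1,0)$, and \eqref{J2} gives $DJ_{q+1}DZ'=-DZ'+DZ'=0$. Every term $\partial_y$ of $U_qZ$ has $y^{-1}(q)>a$. Therefore
\[
DJ_{q+1}J_qZ=\mu\,Dx_qJ_{q+1}Z .
\]
If $\mu'=0$ this vanishes, and so does $J_qDZ$. Assume from now on that $\mu=\mu'=1$, and put $Y=U_{q+1}Z$. Then
\begin{equation}\label{target}
DJ_{q+1}J_qZ=x_qx_{q+1}DZ+x_{q+1}DY+Y .
\end{equation}

If $p\leq q$ and $z^{-1}(p)>a$, then $p$ is congruent neither to $q$ nor to $q+1$, since otherwise that value would have position $>a$. Thus $U_q$ does not move the value $q+1$ of $z$, and $U_{q+1}$ does not move the value $q$. In each term of $U_qZ$ the value $q+1$ then precedes $q$, so $DU_qZ=0$. Each term of $Y$ has $(\mu,\mu')=(1,0)$. Applying \eqref{J1} and then \eqref{J2}, we obtain
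\[
J_{q+1}J_qDZ=x_qx_{q+1}DZ+x_{q+1}DY+Y+DU_qY .
\]
By \eqref{target}, it remains to show that $DU_qY=0$.

A term $\partial_v$ of $U_qY$ comes from two $a$-marked covers $y=\tau_{p',q+1}z$ and $v=\tau_{pq}y$. Let $i,i',j,j'$ be the positions in $y$ of $q,p',p,q+1$ respectively. Then $i<i'\leq a$ and $j,j'>a$. We also have $p'<q$, $p'\not\equiv q$ and $p\neq p'$. Suppose that $p<p'$. Then $p\not\equiv p'$ because $i'<j$, so $v$ takes the values $p<p'<q$ at the positions $i<i'<j$. This contradicts \eqref{cover}. Hence $p'<p<q+1$, and \eqref{cover} applied to $y\lessdot z$ forces $j>j'$. In particular $p\not\equiv q+1$. So $v^{-1}(q+1)=j'<j=v^{-1}(q)$, and $D\partial_v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_Pieri}]
For $v\leq w$, we have $J_q\partial_v=x_q\partial_v$ when $q\ll0$ and $J_q\partial_v=0$ when $q\gg0$. So the right side does not depend on $q_0$ and $q_1$. The formula is clear for $w=1$.

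Suppose that $w=\sigma_qz>z$, and choose $q_0,q_1\not\equiv q$. Then $\partial_q$ commutes with $E_{q_0}(u)$. The product splits into pairs $(1+uJ_{r+1})(1+uJ_r)$ with $r\equiv q$ and single factors with index not congruent to $q$ or $q+1$. All of these commute with $\partial_q$ by Lemma \ref{Lem_comm}. Multiplying the formula for $z$ on the left by $\partial_q$ gives the formula for $w$.
\end{proof}

\begin{corollary}\label{Cor_Pieri}
For $f\in R$, we have
\[
\langle e_m[P_a]f\rangle_w=\sum_St^{\spin(S)}\langle f\rangle_v,
\]
where $S$ runs over the increasing $a$-strips of size $m$ starting from $w$, and $v$ is the end of $S$. The same formula holds for $h_m[P_a]$ with decreasing strips.
\end{corollary}

\begin{proof}
Applying $\varepsilon$ in Theorem \ref{Th_Pieri} replaces $E_{q_0}(u)$ by $1$ and $J_q$ by $U_q$. This gives the first formula. For the second, use $\sum_m h_m[P_a]u^m=E_a(-u)^{-1}$. Inversion reverses the order of the factors, and $(1-uU_q)^{-1}=1+uU_q$ because $U_q^2=0$.
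\end{proof}

Let $\Omega_{\ba}=\prod_{b=1}^l\sum_\mu s_\mu(X_b)s_\mu[P_{a_b}]$ be the product of the Cauchy kernels.

\begin{theorem}\label{Th_sym}
We have $\fs_w=\langle\Omega_{\ba}\rangle_w$. In particular, $\fs_w$ is symmetric in each alphabet and does not depend on the order chosen on the variables. It vanishes if $w\notin W^{\ba}$.
\end{theorem}

\begin{proof}
The coefficient of a monomial in $\Omega_{\ba}$ is a product of factors $h_m[P_{a_b}]$, one for each variable of $X_b$ occurring with exponent $m$. Apply Corollary \ref{Cor_Pieri} to these factors in turn. Since $\langle1\rangle_v=\delta_{v,1}$, we obtain the strong tableaux of shape $w$. If $w$ has a right descent $i$ not congruent to any $a_b$, then $\partial_i\Omega_{\ba}=0$, whence the last assertion.
\end{proof}

\section{Branching and Schur positivity}

\subsection{Inserting a strand}

In this section primes denote objects of rank $n+1$. For $g\in\Z$, let $\phi_g:\Z\to\Z$ be the increasing map such that
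\[
\phi_g(i)=i\quad(g-n<i\leq g),\qquad \phi_g(i+n)=\phi_g(i)+n+1 .
\]
Its image omits exactly the class of $g+1$ modulo $n+1$. Define a surjective ring homomorphism $\rho_g:R'\to R$ by
\[
x'_{\phi_g(i)}\mapsto x_i,\qquad x'_{g+1}\mapsto0,\qquad P'_g\mapsto P_g .
\]
One checks directly, on generators in the case of $\rho_g$, that
\begin{equation}\label{phirho}
\sigma'_g\phi_{g-1}=\phi_g,\quad \rho_{g-1}\sigma'_g=\rho_g,\quad\text{and}\quad
\sigma'_i\phi_g=\phi_g\sigma_i,\quad \rho_g\sigma'_i=\sigma_i\rho_g\quad(g-n<i<g).
\end{equation}
The last relation implies that $\rho_g\partial'_i=\partial_i\rho_g$.

We say that $(w,g,m)$ is \emph{admissible} if $w\in W_n$, $m\geq0$, and $w(i)>g-m$ for all $i>g$. We then define $w^{g,m}\in W_{n+1}$ by
\[
w^{g,m}(\phi_g(i))=\phi_{g-m}(w(i)),\qquad w^{g,m}(g+1)=g+1-m .
\]
Admissibility says that the position $g+1$ is a right-to-left minimum of $w^{g,m}$. Conversely, suppose that $g+1$ is a right-to-left minimum of $y\in W_{n+1}$. Then $m=g+1-y(g+1)$ is nonnegative by the balance property, and $y=w^{g,m}$ for a unique admissible triple.

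\begin{lemma}\label{Lem_shift}
Let $(w,g,m)$ be admissible. There is an integer $\kappa$, equal to $0$ when $0\leq g\leq n$, such that for all $f\in R'$
\[
\langle e_m[P'_g]f\rangle_{w^{g,m}}=t^\kappa\langle\rho_gf\rangle_w
\qquad\text{and}\qquad
\langle e_k[P'_g]f\rangle_{w^{g,m}}=0\quad(k>m).
\]
\end{lemma}

\begin{proof}
We construct reduced words $\bc$ for $w$ and $\bc'$ for $w^{g,m}$ with two properties.
\begin{enumerate}
\item[(a)] For $k\geq m$, we have $\varepsilon\partial'_{\bc'}(e_k[P'_g]f)=\delta_{k,m}\,\varepsilon\partial_{\bc}(\rho_gf)$.
\item[(b)] The integers $j_r$ attached to $\bc'$ are the images under $\phi_g$ of those attached to $\bc$, together with $m$ copies of $g+1$.
\end{enumerate}
The lemma follows with $\kappa=\nu(\bc')-\nu(\bc)$. Indeed, if $0\leq g\leq n$, then $\pi'(\phi_g(j))=\pi(j)$ and $\pi'(g+1)=0$.

We argue by induction on $\ell(w)+m$. Suppose first that $w$ has a right descent $i$ with $g-n<i<g$. Then $(w\sigma_i,g,m)$ is admissible, and $w^{g,m}=(w\sigma_i)^{g,m}\sigma'_i$ with lengths adding. Append the letter $i$ to both words. Since $\sigma'_i$ fixes $P'_g$, properties (a) and (b) follow from \eqref{phirho}.

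Otherwise $w$ increases on $\{g-n+1,\dots,g\}$. If $m=0$, then $w$ preserves $\Z_{\leq g}$ by the balance property. So $w=1$, and we take empty words. If $m>0$, then $w(g)=\max w(\Z_{\leq g})\geq g>g-m$. Hence $(w,g-1,m-1)$ is admissible, and $w^{g,m}=w^{g-1,m-1}\sigma'_g$ with lengths adding. Append the letter $g$ to $\bc'$ only. Property (b) follows from \eqref{phirho}. For (a), we have
\[
\partial'_g\bigl(e_k[P'_g]f\bigr)=e_k[P'_{g-1}]\,\partial'_gf+e_{k-1}[P'_{g-1}]\,\bigl(x'_g\partial'_gf+\sigma'_gf\bigr).
\]
By induction, the first term contributes nothing for $k\geq m$, and the second contributes only for $k=m$. We conclude by noting that $\rho_{g-1}(x'_g)=0$ and $\rho_{g-1}\sigma'_g=\rho_g$.
\end{proof}

\subsection{The branching rule}

Let $0\leq g\leq n$. We say that a multicharge $\ba'$ of rank $n+1$ is obtained from $\ba$ by \emph{insertion at $g$} if, for each $b$, either $a'_b=a_b\leq g$ or $a'_b=a_b+1>g$. For instance, insertion at $g=n$ gives $\ba'=\ba$. Note that $(w,g,m)$ is admissible whenever $m\geq\ell(w)$, since $|w(i)-i|\leq\ell(w)$.

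\begin{theorem}\label{Th_branch}
Let $w\in W_n^{\ba}$, let $\ba'$ be obtained from $\ba$ by insertion at $g$, and let $(w,g,m)$ be admissible. Then
\[
\fs_w^{n,\ba}=\sum_St^{\spin(S)}\,\fs_v^{n+1,\ba'},
\]
where $S$ runs over the increasing $g$-strips of size $m$ from $w^{g,m}$ to an element $v\in W_{n+1}^{\ba'}$. In particular, all the coefficients of this expansion lie in $\mathbb{N}[t]$.
\end{theorem}

\begin{proof}
We have $\rho_g(P'_{a'_b})=P_{a_b}$ for all $b$, so $\rho_g(\Omega_{\ba'})=\Omega_{\ba}$. By Theorem \ref{Th_sym} and Lemma \ref{Lem_shift},
\[
\fs_w^{n,\ba}=\langle e_m[P'_g]\,\Omega_{\ba'}\rangle_{w^{g,m}}.
\]
Now apply Corollary \ref{Cor_Pieri} and Theorem \ref{Th_sym} in rank $n+1$.
\end{proof}

\begin{example}
Return to Example \ref{Ex1} and take $g=m=1$ and $\ba'=(0,1)$. The element $w^{1,1}\in W_3$ sends $1,2,3$ to $-1,1,6$. Its $1$-marked covers are $(0,2)$ and $(0,4)$, with spins $0$ and $1$. Hence
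\[
\fs^{2,\ba}_{\sigma_1\sigma_0}=\fs^{3,\ba'}_{\sigma_2\sigma_0}+t\,\fs^{3,\ba'}_{\sigma_1\sigma_0}.
\]
The two functions on the right are $s_{11}(X_1)$ and $s_2(X_1)+s_1(X_1)s_1(X_2)$.
\end{example}

\subsection{The Schur expansion}

Fix $d\geq1$. We call $(n,\ba)$ \emph{$d$-spread} if $a_1\geq d$, $a_l\leq n-d$ and $a_{b+1}-a_b\geq2d$ for all $b<l$. An insertion can lengthen any one of these $l+1$ gaps without shortening the others. So any $(n,\ba)$ becomes $d$-spread after finitely many insertions.

\begin{theorem}\label{Th_Schur}
Let $w\in W_n^{\ba}$ have length $d$. Choose successive insertions at $g_1,\dots,g_r$ which turn $(n,\ba)$ into a $d$-spread pair $(n+r,\ba^*)$. Then the coefficient of $s_{\mu^1}(X_1)\cdots s_{\mu^l}(X_l)$ in $\fs_w$ is
\[
\sum t^{\spin(S_1)+\dots+\spin(S_r)}.
\]
The sum runs over the sequences $(S_1,\dots,S_r)$ in which $S_k$ is an increasing $g_k$-strip of size $d$ from $v_{k-1}^{g_k,d}$ to some $v_k\in W_{n+k}$, where $v_0=w$ and $v_r\in W_{n+r}^{\ba^*}$ corresponds to the core $(\mu^1,\dots,\mu^l)$. In particular, $\fs_w$ is Schur positive.
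\end{theorem}

\begin{proof}
Iterate the proof of Theorem \ref{Th_branch}, keeping the terms which vanish. It then suffices to show that $\fs_v=\prod_bs_{\mu^b}(X_b)$ when $(n,\ba)$ is $d$-spread and $v\in W^{\ba}$ has length $d$ and core $(\mu^1,\dots,\mu^l)$.

Each connected component of the support of $v$ has at most $d$ nodes and contains a right descent. It therefore lies in exactly one of the intervals $]a_b-d,a_b+d[$. So $v$ is a product of commuting permutations $v_b$ of $\{1,\dots,n\}$, where $v_b$ is the Grassmannian permutation with descent $a_b$ and shape $\mu^b$. For such permutations the $\partial_{v_b}$ are the ordinary divided differences. They commute with the symmetric functions in $P_0$, and in $P_{a_c}$ for $c\neq b$. Hence $\fs_v$ is the product over $b$ of the series
\[
\sum_\mu s_\mu(X_b)\,\varepsilon\partial_{v_b}s_\mu(x_1,\dots,x_{a_b}).
\]
Schur polynomials are the Schubert polynomials of Grassmannian permutations \cite{Mac}, so this series equals $s_{\mu^b}(X_b)$.
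\end{proof}

\section{The generalized Young lattice and the dual basis}

\subsection{Linear independence}

For $k\geq1$, the element $\omega_k=\ps_k[P_{a+n}]-t^k\ps_k[P_a]$ does not depend on $a$. It is therefore $W$-invariant. The functionals $\langle\cdot\rangle_w$ vanish on every ideal generated by homogeneous $W$-invariants of positive degree, since such invariants commute with the $\partial_p$.

\begin{theorem}\label{Th_indep}
Let $t$ be an indeterminate or a nonzero complex number. The functionals $\langle\cdot\rangle_w$, $w\in W$, are linearly independent. So are the functions $\fs_w$, $w\in W^{\ba}$.
\end{theorem}

\begin{proof}
The first assertion is trivial for $n=1$. Assume it in rank $n$, and consider a nontrivial relation $\sum_yc_y\langle\cdot\rangle_y=0$ in rank $n+1$. Choose $g$ such that $g+1$ is a right-to-left minimum of some $y$ with $c_y\neq0$, and compose the relation with $\partial'_{g+1}\partial'_{g+2}\cdots\partial'_{g+M}$ for large $M$. Right multiplication by $\sigma'_{g+1}\cdots\sigma'_{g+M}$ moves the value $y(g+1)$ past the values $y(\phi_g(i))$, $g<i\leq g+M$, one at a time. So the term indexed by $y$ survives exactly when $y=w^{g,m}$ for an admissible triple. It then becomes a nonzero multiple of the term indexed by $w^{g+M,m+M}$.

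After renaming $g$, we may thus assume that all the terms of the relation have the form $w^{g,m}$. Evaluate the relation on $e_m[P'_g]f$, with $m$ the largest value which occurs. By Lemma \ref{Lem_shift} and the surjectivity of $\rho_g$, we get a nontrivial relation in rank $n$. This is a contradiction.

For the second assertion, let $W_{\ba}$ be the finite subgroup generated by the $\sigma_i$ with $i$ not congruent to any $a_b$, and let $w_{\ba}$ be its longest element. This group fixes $P_{a_1}$ and permutes $x_{a_1+1},\dots,x_{a_1+n}$ within blocks. So its invariants in $R$ are generated by the $\ps_k[P_{a_b}]$ and the $\omega_k$. If $\sum c_w\fs_w=0$, it follows that $\sum c_w\langle\cdot\rangle_w$ vanishes on these invariants, and hence on $\partial_{w_{\ba}}R$. For $w\in W^{\ba}$, the operator $\partial_w\partial_{w_{\ba}}$ is a power of $t$ times $\partial_{ww_{\ba}}$. The first assertion now gives $c_w=0$.
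\end{proof}

\subsection{The weak Pieri rule}

For a proper subset $S$ of $\Z/n\Z$, let $\gamma_S$ be the corresponding \emph{cyclically decreasing} element. This is the product of the $\sigma_p$, $p\in S$, in which $\sigma_{p+1}$ stands to the left of $\sigma_p$ whenever both occur. The next result can also be extracted from the affine insertion of \cite{LLMS}; we give a direct proof.

\begin{theorem}\label{Th_weak}
Let $t=1$, $w\in W^{\ba}$ and $1\leq r<n$. Then
\[
h_r[X_1+\dots+X_l]\;\fs_w=\sum\fs_{\gamma_Sw},
\]
where the sum runs over the $S$ of size $r$ such that $\gamma_Sw$ lies in $W^{\ba}$ and has length $\ell(w)+r$. For $r=1$, the right side is the sum over the arrows leaving $w$ in the generalized Young lattice.
\end{theorem}

\begin{proof}
Let $\theta:R\to R[u]$ be the ring homomorphism which fixes the $x_p$ and sends each $P_a$ to $P_a+u$. It commutes with the $\partial_p$, and it multiplies $\Omega_{\ba}$ by $\sum_rh_r[X_1+\dots+X_l]u^r$. Put $\Phi=\sum_Su^{|S|}\langle\cdot\rangle_{\gamma_S}$. It suffices to prove that $\Phi$ and $\varepsilon\theta$ agree modulo $u^n$, and to evaluate both on $\partial_w\Omega_{\ba}$.

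View $S$ as a periodic subset of $\Z$. The elements covered by $\gamma_S$ are obtained by removing the class of one $p\in S$. If $[p_0,p_1]$ is the maximal interval of $S$ containing $p$, this is the marked cover $(p_0,p+1)$, with label $p_1+1$. So the $a$-marked covers from $\gamma_S$ remove some $p\geq a$ with $[a,p]\subset S$, and their label is the least integer $\geq a$ outside $S$. Consequently, labels decrease along any chain of $a$-marked covers. Moreover, each $\gamma_S$ with $|S|\leq n-2$ is the end of exactly one $a$-marked cover from a cyclically decreasing element.

By Corollary \ref{Cor_Pieri}, we get modulo $u^n$
\[
\Phi(e_1[P_a]f)=u\,\Phi(f),\qquad \Phi(e_m[P_a]f)=0\quad(m\geq2).
\]
The map $\varepsilon\theta$ satisfies the same relations, and both maps send $1$ to $1$. Since the $e_m[P_a]$ generate $R$, they agree.
\end{proof}

\begin{remark}
When $(n,\ba)$ is $d$-spread, or merely $d\leq a_1$ and $a_l\leq n-d$, the elements of $W^{\ba}$ of length at most $d$ are permutations of $\{1,\dots,n\}$, and all spins in their tableaux vanish. Taking $n$ large and translating the multicharge therefore covers the case $e=\infty$ of \cite{JL}.
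\end{remark}

\subsection{A basis of partially symmetric polynomials}

Unlike in level one, the span of the $\fs_w$ need not be closed under multiplication. For instance, take $n=2$, $\ba=(0,1)$ and $t=1$. Then $s_1(X_1)$ lies in the span, but its square does not, by Example \ref{Ex1} and the symmetry exchanging the two charges. The ring structure is found on the dual side.

Over $\Q(t)$, the relations $\omega_k=0$ read $\ps_k[P_0]=(x_1^k+\dots+x_n^k)/(t^k-1)$. The product $x_1\cdots x_n$ is also $W$-invariant. So $W$, the $\partial_p$ and the functionals $\langle\cdot\rangle_w$ all descend to the ring
\[
\mathcal{C}=\Q(t)[x_1,\dots,x_n]/(x_1\cdots x_n).
\]

\begin{theorem}\label{Th_dual}
There is a unique basis $(\fS_w)_{w\in W}$ of $\mathcal{C}$ such that $\langle\fS_v\rangle_w=\delta_{v,w}$. The $\fS_w$ with $w\in W^{\ba}$ form a basis of the subring of $W_{\ba}$-invariants. Moreover,
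\[
\Omega_{\ba}=\sum_{w\in W^{\ba}}\fs_w\,\fS_w,\qquad e_m[P_a]\,\fS_v=\sum_St^{\spin(S)}\fS_w ,
\]
where $S$ runs over the increasing $a$-strips of size $m$ ending at $v$, and $w$ is the origin of $S$. The same rule holds for $h_m[P_a]$ with decreasing strips.
\end{theorem}

\begin{proof}
The Hilbert series of $\mathcal{C}$ is $(1-u^n)/(1-u)^n$. By Bott's formula \cite{BB}, this is also $\sum_{w\in W}u^{\ell(w)}$. So Theorem \ref{Th_indep} shows that the $\langle\cdot\rangle_w$ form a basis of the graded dual of $\mathcal{C}$.

By duality, $\partial_i\fS_w$ is a power of $t$ times $\fS_{w\sigma_i}$ if $w\sigma_i<w$, and is zero otherwise. An element of $\mathcal{C}$ is fixed by $\sigma_i$ if and only if it is killed by $\partial_i$, since an invariant element has an invariant lift. This proves the assertion on invariants. The two formulas restate Theorem \ref{Th_sym} and Corollary \ref{Cor_Pieri}.
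\end{proof}

The structure constants of the basis $(\fS_w)$ are a one-parameter deformation of affine Schubert calculus. Theorem \ref{Th_dual} shows that multiplication by the classes $e_m[P_a]$ and $h_m[P_a]$ is positive. We do not know whether all the structure constants lie in $\mathbb{N}[t,t^{-1}]$, nor whether Theorem \ref{Th_weak} has an analogue for general $t$.

\end{document}
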